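# Exact entropy and isotropization laws for weak coupling equilibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keegan, Kurkela, Romatschke, van der Schee and Zhu drove a thermal gauge theory into boost-invariant flow with a metric pulse. They described the entropy gain and the isotropization time by the empirical laws $\chi\simeq(1+7\eta/s)^{1/3}$ and $T_it_{\rm iso}\propto(\eta/s)^{4/3}$. We derive these laws in kinetic theory and determine when they fail. An exact sum rule, valid for any energy-conserving collision term, explains the form of the first. For a single relaxation time it gives $\chi^3=1+C\eta/s$ with $33/8\le C\le 15/2$ at every viscosity, and $121\le T_it_{\rm iso}(\eta/s)^{-4/3}\le194$ for all $\eta/s\ge1/4\pi$. For collision rates with the momentum dependence of in-medium gluon splitting we prove that the exponents are instead $2/5$ and $8/5$, with entropy bounds that again hold at every viscosity. The published Yang–Mills entropies favor $2/5$.

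## 1 Introduction

Hydrodynamics describes the matter produced in heavy-ion collisions from very early times. Two properties of the preceding stage matter most for phenomenology: how long it lasts, and how much entropy it creates.

This stage has been studied from two directions. At weak coupling, the bottom-up picture [1] and its refinements [2] give parametric estimates, and effective kinetic theory [3] can be solved numerically. At strong coupling one solves Einstein's equations [4]. Keegan et al. [5] applied both methods to one problem, a thermal state pushed into Bjorken flow by a metric pulse. They summarized their simulations by

$$
\chi\simeq(1+7.0\,\bar\eta)^{1/3},\qquad T_it_{\rm iso}\simeq(154\ldots183)\,\bar\eta^{4/3},\qquad \bar\eta\equiv\eta/s . \tag{1.1}
$$

Here $\chi$ is the ratio of final to initial entropy. The form of the first law was chosen to join two limits, and the number 7.0 was fitted.

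Such scaling is now understood through hydrodynamic attractors [6]. Giacalone, Mazeliauskas and Schlichting [7] showed that an attractor starting from free streaming yields a final entropy proportional to $C_\infty^{3/4}\bar\eta^{1/3}$. They found numerically that $C_\infty$ varies by only about 10% between theories. On the other hand, Landau–Pomeranchuk–Migdal (LPM) suppression is expected to change the powers at very weak coupling [1,2,8], as a footnote of [5] also notes. Simulations extrapolated to zero coupling support this expectation [9]. The comparison between weak and strong coupling has recently been extended to periodic metrics [10]. The results on (1.1) in these works are numerical or parametric, or concern a limiting regime. To our knowledge, neither set of power laws has been established with bounds valid at all viscosities.

In this paper we supply such bounds. We find that the form of the entropy law in (1.1) follows from an identity. With a single relaxation time, the identity fixes $\chi$ to about 10% and also controls $t_{\rm iso}$ and $C_\infty$. With LPM-suppressed rates, no choice of coefficients can make (1.1) hold at large $\bar\eta$, and we prove the laws that replace it. The identity applies to the full gauge theory collision term, whereas the two-sided bounds in terms of $\eta/s$ are for model collision terms.

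Section 2 describes the set-up. Section 3 derives the sum rule and its consequences, and section 4 treats LPM-suppressed rates. Section 5 compares the results with the data of [5], and section 6 concludes.

## 2 The set-up

We use units in which the initial temperature is $T_i=1$. The line element is that of [5],

$$
ds^2=-dt^2+dx_\perp^2+g(t)\,dL^2,\qquad g(t)=1+\frac{t^2-1}{1+e^{-\alpha(t-1)}} . \tag{2.1}
$$

Kinetic theory has a regular limit $\alpha\to\infty$, in which $g=1$ for $t\le1$ and $g=t^2$ afterwards. We use this sharp pulse everywhere except in section 3.4, which allows arbitrary $g$.

The distribution of massless particles starts as the Bose distribution $n(p)=1/(e^p-1)$ and obeys

$$
\partial_tf-h\,p_z\partial_{p_z}f=-\mathcal C[f],\qquad h\equiv\frac{g'}{2g}. \tag{2.2}
$$

The collision term conserves energy and respects the symmetries of the problem. All our statements concern non-negative solutions of this equation, whose existence we take for granted.

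Define $T$ by $\epsilon/\epsilon_i=T^4$. The total equilibrium entropy and its final value are

$$
\sigma=\sqrt g\,T^3,\qquad \chi=\sigma(\infty).
$$

Let $x=|p_z|/p$, and let $\langle\cdot\rangle$ be the energy-weighted average. We write

$$
m=\langle x^2\rangle=\frac{P_L}{\epsilon},\qquad y=\frac13-m,\qquad D=2m-m^2-\langle x^4\rangle .
$$

As in [5], $t_{\rm iso}$ is the last time at which $P_L/P_T=0.8$, that is, $y=1/21$.

Integrating (2.2) by parts, the expansion changes $\epsilon$ at the rate $-h\epsilon(1+m)$ and $P_L$ at the rate $-h\epsilon(3m-\langle x^4\rangle)$. Hence

$$
\partial_t\ln T^4=-h(1+m),\qquad \partial_t\ln\sigma=\tfrac34hy,\qquad \partial_ty=hD-\Gamma y . \tag{2.3}
$$

The last equation defines $\Gamma(t)$, the instantaneous rate at which collisions relax the anisotropy. These are the first members of the usual moment hierarchy [11], which we will not truncate. Since $m^2\le\langle x^4\rangle\le m$,

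$$
0\le m(1-m)\le D\le2m(1-m)\le\tfrac12 . \tag{2.4}
$$

### 2.1 Hydrodynamic limit

Near isotropy $D\to16/45$, so $y\to16h/(45\Gamma)$. Navier–Stokes theory has $y=16\bar\eta h/(9T)$. We therefore define

$$
\bar\eta_{\rm eff}(t)=\frac{T}{5\Gamma},
$$

which reduces to $\bar\eta$ in the hydrodynamic regime. The Navier–Stokes equations integrate in closed form (cf. [10,12]) to

$$
\sigma_{\rm NS}^{1/3}=1+\bar\eta\,I(t),\qquad I(t)=\frac49\int_{-\infty}^tg^{1/6}h^2\,dt' . \tag{2.5}
$$

For the sharp pulse we will use $\ell=\ln t$ and the comoving energy $E=tT^4$. These satisfy

$$
\partial_\ell E=-mE,\qquad E\le1,\qquad \sigma^{4/3}=t^{1/3}E . \tag{2.6}
$$

## 3 Dynamics from a sum rule

### 3.1 A general collision term

The combination $t\Gamma E^2$ equals $\sigma^3/(5\bar\eta_{\rm eff})$. Equations (2.3) and (2.6) therefore give

$$
\partial_\ell(E^2y)=E^2(D-2my)-\frac{y\,\sigma^3}{5\bar\eta_{\rm eff}},\qquad \partial_\ell\sigma^3=\frac94\,y\,\sigma^3 .
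$$

We eliminate $y\sigma^3$, and use $D-2my=\frac43m+m^2-\langle x^4\rangle$ and $\partial_\ell E^2=-2mE^2$. The result is the identity

$$
\frac{d\sigma^3}{\bar\eta_{\rm eff}}+\frac{45}{4}\,d(E^2y)=-c\,dE^2,\qquad
c=\frac{15}{2}-\frac{45}{8}\left(\frac{\langle x^4\rangle}{m}-m\right). \tag{3.1}
$$

The bracket lies between 0 and 1 for any $f\ge0$. Thus $15/8\le c\le15/2$, however far the system is from equilibrium.

Suppose only that $\bar\eta_{\rm eff}$ stays between two positive constants. Since $D\ge0$ and $y$ starts at zero, $y\ge0$ and $\sigma$ is non-decreasing. Integrating (3.1) shows that $\sigma$ is bounded, so $E\to0$ by (2.6). We obtain

$$
\chi^3=1+C\,\bar\eta_*,\qquad C=\int_0^1c\,dE^2\in\left[\frac{15}{8},\frac{15}{2}\right], \tag{3.2}
$$

where $\bar\eta_*$ is the harmonic mean of $\bar\eta_{\rm eff}$ with respect to $d\sigma^3$. This explains the form of (1.1). At isotropy $c=6$, which reproduces the small-viscosity result $\chi\simeq1+2\bar\eta$ of [5].

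### 3.2 A single relaxation time

In the conformal relaxation time approximation (RTA),

$$
\mathcal C=\Gamma\,[f-n(p/T)],\qquad \Gamma=\frac{T}{5\bar\eta},
$$

so that $\bar\eta_*=\bar\eta$. Integration along characteristics [13] expresses the angular distribution of energy as a positive superposition of the free-streaming profiles [14]

$$
(1+\xi x^2)^{-2},\qquad \xi=g(t)/g(t')-1>-1 .
$$

This yields two further inequalities.

First, each profile is convex as a function of $x^2$. Subtract from it the linear function of $x^2$ that agrees with it at the two positive zeros of the Legendre polynomial $P_4$. The difference has the sign of $P_4(x)$, and the subtracted function is orthogonal to $P_4$. Hence $\langle P_4\rangle\ge0$, or $\langle x^4\rangle\ge\frac67m-\frac3{35}$. For any $g$ it follows that

$$
D\le\frac{16}{45}-\frac{10}{21}\,y-y^2 . \tag{3.3}
$$

Second, if $g$ is non-decreasing, each profile is non-increasing in $x$. The function $x^2(x^2-\frac35)$ integrates to zero on $[0,1]$ and changes sign once, from negative to positive. Hence

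$$
\langle x^4\rangle\le\tfrac35m,\qquad D\ge m\left(\tfrac75-m\right). \tag{3.4}
$$

The first inequality in (3.4) implies $c\ge33/8$. So for every $\bar\eta>0$,

$$
\boxed{\ \left(1+\tfrac{33}{8}\bar\eta\right)^{1/3}\le\chi\le\left(1+\tfrac{15}{2}\bar\eta\right)^{1/3}.\ } \tag{3.5}
$$

The same identity bounds the attractor constant. In our notation, eq. (6) of [7] reads $\sigma^3(\infty)=4\pi\bar\eta\,C_\infty^{9/4}E_0^2$. It refers to a start at $t_0\to0$ with fixed $E_0$ and $y\to1/3$, which we realize by a profile with $\xi\to\infty$. The initial $\sigma$ then vanishes, and (3.1) gives $4\pi C_\infty^{9/4}=\frac{15}{4}+C$ with $C\in[\frac{33}{8},\frac{15}{2}]$. Therefore

$$
0.81\le C_\infty\le0.96\qquad\text{in the RTA}. \tag{3.6}
$$

### 3.3 The isotropization time

We remain in the RTA and set $w=t\Gamma$. Then

$$
\partial_\ell y=D-wy,\qquad \partial_\ell\ln w=\tfrac23+\tfrac14y,\qquad t=(5\bar\eta w)^{3/2}\sigma^{-1/2}. \tag{3.7}
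$$

By (3.3),

$$
\partial_\ell(wy)\le w\left(\tfrac{16}{45}+\tfrac4{21}y-\tfrac34y^2-wy\right)\le w\,(0.368-wy).
$$

Thus $wy\le0.368$ at all times, and $y\to0$.

For $\bar\eta\ge1/4\pi$ the value $y=1/21$ is indeed exceeded. Suppose it were not for $0\le\ell\le\frac12$. On that interval (3.4) would give $D\ge78/245$, while $w\le\frac{4\pi}{5}e^{3/8}<3.66$. Then $\partial_\ell y>0.14$, and $y>0.07$ at $\ell=\frac12$, a contradiction.

At the last crossing $\partial_\ell y\le0$, so $w\ge21D$ there. Together with (3.4) and the bound on $wy$, this gives

$$
\frac{234}{35}\le w(t_{\rm iso})\le7.728 . \tag{3.8}
$$

Next we integrate (3.1) up to $t_{\rm iso}$, replace $c$ by either of its bounds, and use $\bar\eta E^2=\sigma^3/(5w)$:

$$
\frac{1+\frac{33}{8}\bar\eta}{1+\frac{261}{280w}}\le\sigma^3(t_{\rm iso})\le\frac{1+\frac{15}{2}\bar\eta}{1+\frac{45}{28w}} .
$$

Inserted in the last relation of (3.7), both bounds give increasing functions of $w$. Evaluating them at the endpoints of (3.8), we find for all $\bar\eta\ge1/4\pi$

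$$
\boxed{\ \frac{200\,\bar\eta^{3/2}}{\left(1+\frac{15}{2}\bar\eta\right)^{1/6}}\le t_{\rm iso}\le\frac{245\,\bar\eta^{3/2}}{\left(1+\frac{33}{8}\bar\eta\right)^{1/6}} .\ } \tag{3.9}
$$

In particular, $121\le t_{\rm iso}\,\bar\eta^{-4/3}\le194$.

### 3.4 Arbitrary pulses

For general $g$ the RTA can be compared directly with Navier–Stokes theory. Let $\Lambda=\sigma^{1/3}(1+\frac{45}{128}y^2)$. From (2.3),

$$
\partial_t\Lambda=\sigma^{1/3}\left(\tfrac12hyK-\tfrac{45}{64}\Gamma y^2\right),\qquad K=\tfrac12+\tfrac{45}{256}y^2+\tfrac{45}{32}D .
$$

By (2.4) and (3.3),

$$
0<K\le1-\tfrac{75}{112}y-\tfrac{315}{256}y^2 .
$$

Hence $K\le1$ for $y\ge0$, and $K^2\le6/5$ always.

If $hy\le0$, then $\partial_t\Lambda\le0$. Otherwise, completing the square in $y$ gives

$$
\partial_t\Lambda\le\frac{4h^2K^2\sigma^{1/3}}{45\,\Gamma}=\bar\eta\,K^2\,\partial_tI .
$$

In this second case $h$ and $y$ have the same sign, so $K$ can exceed 1 only during contraction. Let $I_-$ be the part of the integral (2.5) that comes from $h<0$. Since $\sigma^{1/3}\le\Lambda$,

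$$
\sigma^{1/3}(t)\le1+\bar\eta\left[I(t)+\tfrac15I_-(t)\right]. \tag{3.10}
$$

For any monotonic expansion, at any viscosity and any time, the RTA has thus produced no more entropy than Navier–Stokes theory. The two were compared for Bjorken flow in [12].

## 4 Dynamics with LPM-suppressed rates

### 4.1 The collision terms

In a gauge theory, a gluon with momentum $p\gg T$ degrades at a rate proportional to $T^{3/2}p^{-1/2}$. We therefore consider rates

$$
\nu\,p^{-\gamma},\qquad \nu=T^{1+\gamma}/\tau_0,\qquad 0\le\gamma<1,
$$

with $\gamma=1/2$ the LPM value. Two collision terms will be treated together.

**(a) Momentum-dependent relaxation** [15,16]. Here $\mathcal C=\nu p^{-\gamma}[f-n(p/T_*)]$, and $T_*$ is fixed by energy conservation. The Chapman–Enskog solution gives

$$
\bar\eta=\frac{4+\gamma}{20}\,b_\gamma\,\tau_0,\qquad b_j\equiv\frac{\int p^{3+j}n\,dp}{\int p^3n\,dp}=\frac{\Gamma(4+j)\,\zeta(4+j)}{6\,\zeta(4)} . \tag{4.1}
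$$

**(b) A collinear cascade** [1,17]. A parcel of energy carried by momentum $p$ moves to momentum $zp$, in the same direction, at the rate $\nu p^{-\gamma}\mathcal K(dz)$. Energy that reaches $p=0$ is returned isotropically, with a thermal spectrum at any temperature not exceeding $T_i$. The kernel is arbitrary, apart from the normalization $\int\mathcal K(dz)(1-z^\gamma)=1$. This integral converges for the leading-logarithmic gluon kernel, in which case $\tau_0\propto\lambda^{-2}$ up to logarithms.

In both cases energy is released isotropically, keeps its direction apart from the redshift, and is eventually released again. We call the energy released at one time $t'$ a *cohort*. The initial state is the first cohort, with $t'=1$.

A parcel in a cohort starts with momentum $k$ and with a direction $x_0$ that is uniform on $[0,1]$. With $R=t/t'$, its redshift factor and direction are

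$$
r=\sqrt{1-x_0^2+x_0^2/R^2},\qquad x=\frac{x_0}{Rr},
$$

and they obey

$$
\partial_\ell r=-x^2r,\qquad \partial_\ell x^2=-2x^2(1-x^2). \tag{4.2}
$$

By scale invariance, the probability that the parcel is still in flight is a non-increasing function $S(u/v)$, where

$$
v=k^\gamma,\qquad u=\int_{t'}^t\nu\,r^{-\gamma}\,dt'' .
$$

Let $\langle\cdot\rangle_c$ denote the average over $k$ and $x_0$ within a cohort. Per unit of released energy, the cohort contributes $\langle rS\rangle_c$ to $E$, $\langle rSx^2\rangle_c$ to $Em$, and $\langle rS(\frac13-x^2)\rangle_c$ to $Ey$. We need three properties.

*Remaining range.* The function $G(\vartheta)=\int_\vartheta^\infty S$ satisfies

$$
G(0)=1,\qquad G\le S . \tag{4.3}
$$

In case (a), $S=G=e^{-\vartheta}$. In case (b), let $Z\le1$ be the momentum fraction left by the cascade at $\vartheta=u/v$, as for a tagged fragment in the sense of [18]. The normalization of $\mathcal K$ gives $d\langle Z^\gamma\rangle/d\vartheta=-S$. So $S$ is integrable and tends to zero. Since $\langle Z^\gamma\rangle\le S$, we get $G=\langle Z^\gamma\rangle$, and (4.3) follows.

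*Released spectra.* Every cohort satisfies

$$
\langle v^2\rangle_c\le b\,\langle v\rangle_c,\qquad b=b_{2\gamma}/b_\gamma . \tag{4.4}
$$

This is immediate for a thermal spectrum at temperature at most 1. In case (a) the released spectrum is $k^{3-\gamma}n(k/T_*)$, for which $\langle v^2\rangle_c/\langle v\rangle_c=b_\gamma T_*^\gamma$. As $b_\gamma^2\le b_{2\gamma}$, it suffices to show that $T_*\le1$.

Let $T_M$ be the maximum of $T_*$ up to time $t$. Momenta decrease along characteristics, so $f\le n(p/T_M)$, with strict inequality for $t>1$ and $p_z\ne0$. Energy conservation then gives $T_*(t)<T_M$. The maximum is therefore attained only at $t=1$, where $T_*=1$.

*Sign of the anisotropy.* At fixed $k$ and $t$ we have $dx_0=Rr^3dx$, and $r$, $S$ and $G$ are all non-increasing in $x$. A non-increasing weight on $[0,1]$ gives $\frac13-x^2$ a non-negative average. Hence, for $j\ge0$ and at each $k$,

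$$
\int_0^1dx_0\,r^jS\left(\tfrac13-x^2\right)\ge0,\qquad \int_0^1dx_0\,r^jG\left(\tfrac13-x^2\right)\ge0 . \tag{4.5}
$$

In particular, every cohort contributes non-negatively to $y$, and $\sigma$ is non-decreasing.

### 4.2 Upper bound on the entropy

Set $w=t\nu$. This is increasing, because $\partial_\ell\ln w=1-\frac{1+\gamma}{4}(1+m)>0$. Since $\sigma^{3-\gamma}=\tau_0wE^{2-\gamma}$, eq. (2.3) gives

$$
\partial_\ell\sigma^{3-\gamma}=\tfrac34(3-\gamma)\,\tau_0\,E^{1-\gamma}\,wEy . \tag{4.6}
$$

We will bound $wEy$, cohort by cohort, by the energy lost to the redshift. The total of that loss is at most 1.

For one cohort define

$$
\Pi=\left\langle v\,r^{1+\gamma}G\left(\tfrac13-x^2\right)\right\rangle_c .
$$

It vanishes at release and is non-negative by (4.5). Using (4.2) and $\partial_\ell u=wr^{-\gamma}$,

$$
\partial_\ell\Pi=\left\langle v\,r^{1+\gamma}G\,x^2\left[\tfrac{5-\gamma}{3}-(1-\gamma)x^2\right]\right\rangle_c-w\left\langle rS\left(\tfrac13-x^2\right)\right\rangle_c .
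$$

Let $W(t)\ge0$ be any bounded non-increasing weight. Integration by parts gives $\int W\partial_\ell\Pi\,d\ell\ge0$. With $r\le1$ and $G\le S$ we obtain

$$
\int Ww\left\langle rS\left(\tfrac13-x^2\right)\right\rangle_cd\ell\le\frac{5-\gamma}{3}\,\langle vB\rangle_c,\qquad B=\int W\,rSx^2\,d\ell . \tag{4.7}
$$

Now fix $x_0$ and change the integration variable to $u=v\vartheta$:

$$
\frac{B}{v}=\int_0^\infty S(\vartheta)\,\beta(v\vartheta)\,d\vartheta,\qquad \beta(u)=\frac{W\,r^{1+\gamma}x^2}{w}.
$$

The function $\beta$ does not depend on $k$. It is non-increasing in $u$, because $W$, $r$, $x$ and $1/w$ are all non-increasing in time. Hence $B/v$ is non-increasing in $v$.

Under the $v$-weighted distribution of $k$, the increasing function $v$ and the non-increasing function $B/v$ have non-positive covariance. With (4.4) this means

$$
\langle vB\rangle_c\le\frac{\langle v^2\rangle_c}{\langle v\rangle_c}\,\langle B\rangle_c\le b\,\langle B\rangle_c .
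$$

Summed over cohorts, $\langle B\rangle_c$ becomes $\int WEm\,d\ell=-\int W\,dE$. Thus (4.7) yields

$$
\int W\,wEy\,d\ell\le\frac{5-\gamma}{3}\,b\int W\,(-dE). \tag{4.8}
$$

Taking $W=E^{1-\gamma}$ and using (4.6), we find

$$
\chi^{3-\gamma}\le1+c_+\tau_0,\qquad c_+=\frac{(3-\gamma)(5-\gamma)}{4(2-\gamma)}\,\frac{b_{2\gamma}}{b_\gamma}. \tag{4.9}
$$

### 4.3 Lower bound on the entropy

We have $\partial_\ell\sigma^{4/3}=t^{1/3}Ey$, and by (4.5) we may keep only the first cohort on the right. For its parcels, $t^{1/3}r(\frac13-x^2)=\partial_\ell(t^{1/3}r)$.

Let $X$ be a random variable with $\Pr(X>\vartheta)=S(\vartheta)$, and let $t_c$ be the time at which $u=vX$. Integrating to a finite time, which we then send to infinity by Fatou's lemma, gives

$$
\chi^{4/3}\ge\left\langle t_c^{1/3}\,r(t_c)\right\rangle .
$$

In this subsection the average runs over $k$, $x_0$ and $X$.

Now $r\ge r_\infty\equiv\sqrt{1-x_0^2}$, and $T\le t^{-1/4}$ by (2.6). Hence

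$$
u\le\frac{4\,t^{(3-\gamma)/4}}{(3-\gamma)\,\tau_0\,r_\infty^\gamma}. \tag{4.10}
$$

It follows that $t_c^{1/3}\ge\left[\frac14(3-\gamma)\tau_0\,v\,r_\infty^\gamma X\right]^\delta$, with $\delta=4/(9-3\gamma)$. Averaging gives $\chi^{3-\gamma}\ge c_-\tau_0$, where

$$
c_-=\frac{3-\gamma}{4}\left[\langle X^\delta\rangle\,b_{\gamma\delta}\int_0^1(1-x_0^2)^{(1+\gamma\delta)/2}dx_0\right]^{1/\delta}>0 . \tag{4.11}
$$

In case (a), $\langle X^\delta\rangle=\Gamma(1+\delta)$. Altogether, for both collision terms and every $\tau_0>0$,

$$
\boxed{\ \max\{1,\ c_-\tau_0\}\le\chi^{3-\gamma}\le1+c_+\tau_0 .\ } \tag{4.12}
$$

### 4.4 The isotropization time

Let $t_1=a\,\tau_0^{4/(3-\gamma)}$. For the first cohort $r\ge x_0/t$, so $\langle rx^2\rangle_c\le1/(2t)$. By (4.5) and (4.10), at $t=t_1$,

$$
y\ge Ey\ge\frac13\left\langle r_\infty\,S\!\left(\frac{4a^{(3-\gamma)/4}}{(3-\gamma)\,v\,r_\infty^\gamma}\right)\right\rangle_c-\frac1{2t_1}.
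$$

The first term does not depend on $\tau_0$, and it tends to $\pi/12$ as $a\to0$. We fix $a$ small enough that it exceeds $1/10$. For large $\tau_0$ we then have $Ey>1/21$ at $t_1$, so the system is not yet isotropic and $t_{\rm iso}>t_1$. Since $y\le1/3$, we also have $E(t_1)>1/7$. By (2.6) and the monotonicity of $\sigma$,

$$
\sigma(t)\ge{\rm const}\times\tau_0^{1/(3-\gamma)}\qquad(t\ge t_1). \tag{4.13}
$$

For the converse we restrict to case (a). A cohort's contribution to the collisional loss of $Ey$ is then $w\langle v^{-1}r^{1-\gamma}S(\frac13-x^2)\rangle_c$. This is non-negative by (4.5), so $\partial_\ell y\le D\le\frac12$.

Suppose $y\ge1/21$ at some time $t>e^{1/21}t_1$. Then $y\ge1/42$ throughout the preceding interval $\Delta\ell=1/21$. Equation (4.8) with $W=1$ bounds the non-decreasing quantity

$$
wE=\sigma^{(5+\gamma)/3}\,t^{(1-\gamma)/3}/\tau_0
$$

at the start of this interval by a constant independent of $\tau_0$. With (4.13), this gives $t^{(1-\gamma)/3}\le{\rm const}\times\tau_0^{4(1-\gamma)/(9-3\gamma)}$.

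Hence there are positive constants $a$ and $a'$, independent of $\tau_0$, such that for large $\tau_0$

$$
\boxed{\ a\,\tau_0^{4/(3-\gamma)}\le t_{\rm iso}\le a'\,\tau_0^{4/(3-\gamma)} .\ } \tag{4.14}
$$

The lower bound holds in both cases, and the upper bound in case (a).

The lower bounds in (4.12) and (4.14) used only $\nu\le T^{1+\gamma}/\tau_0$. They therefore also hold when the rate is set by a soft bath colder than $T$, as it is in bottom-up thermalization.

## 5 Results

For a single relaxation time, (3.5) and (3.9) establish both laws in (1.1). The fitted coefficient 7.0 lies in the interval $[4.125,\,7.5]$, which determines $\chi$ to about $\pm10\%$. The interval (3.6) contains the numerical RTA value $C_\infty\approx0.92$ of [7].

For $\gamma=1/2$ the laws are different. In case (a) we have $b_{1/2}\approx1.889$, $b_1\approx3.832$ and $\tau_0\approx2.353\,\bar\eta$. Equations (4.9) and (4.11) then give $c_+\tau_0\approx8.95\,\bar\eta$ and $c_-\tau_0\approx1.27\,\bar\eta$. Thus

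$$
\max\{1,\ 1.25\,\bar\eta\}\le\chi^{5/2}\le1+9\,\bar\eta\qquad\text{for all }\bar\eta, \tag{5.1}
$$

and $t_{\rm iso}$ grows as $\bar\eta^{8/5}$. The ratio $\chi/\bar\eta^{1/3}$ is unbounded, so the near-universal coefficient observed in [7] does not persist to arbitrarily weak coupling in these theories.

We now compare with table 1 of [5]. Its simulations used $\alpha=8$, and the authors report changes below 1% on going to $\alpha=4$. The first three rows below are their data, and the last two are arithmetic on those data. The last column is the holographic result.

| $\lambda$ | 1 | 2 | 3 | 4 | 5 | 7.5 | 10 | $\infty$ |
|---|---|---|---|---|---|---|---|---|
| $\bar\eta$ | 24.7 | 7.84 | 4.09 | 2.59 | 1.81 | 0.966 | 0.624 | 0.0796 |
| $\chi$ | 6.29 | 4.00 | 3.13 | 2.66 | 2.36 | 1.97 | 1.71 | 1.20 |
| $t_{\rm iso}\bar\eta^{-4/3}$ | 176 | 174 | 176 | 178 | 178 | 180 | 181 | 142 |
| $(\chi^3-1)/\bar\eta$ | 10.0 | 8.0 | 7.3 | 6.9 | 6.7 | 6.9 | 6.4 | 9.1 |
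| $(\chi^{5/2}-1)/\bar\eta$ | 4.0 | 4.0 | 4.0 | 4.1 | 4.2 | 4.6 | 4.5 | 7.3 |

For $3\le\lambda\le10$ the Yang–Mills entropies satisfy (3.5). At $\lambda=2$ and $\lambda=1$ they exceed the ceiling $15/2$. By the sum rule (3.2), and neglecting the width of the pulse, the $\lambda=1$ point requires $\bar\eta_*\ge1.3\,\bar\eta$. The anisotropy must relax more slowly far from equilibrium than the viscosity suggests.

All the points satisfy (5.1), and the last row is nearly constant at weak coupling. The formula

$$
\chi\simeq(1+4\bar\eta)^{2/5} \tag{5.2}
$$

reproduces the five weakest couplings to 2%, and all seven kinetic points to 5%. By comparison, (1.1) is 11% too low at $\lambda=1$. The exponent in (5.2) is the one proved for the models of section 4, but the coefficient 4 is a fit.

All eight isotropization times lie inside (3.9). For example, the allowed range of $t_{\rm iso}\bar\eta^{-4/3}$ is 138–184 at $\lambda=10$, and 121–154 at $\bar\eta=1/4\pi$. These times do not yet show the asymptotic exponent $8/5$.

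Finally, (3.10) allows a comparison with strong coupling for the actual $\alpha=8$ pulse. Ref. [5] gives $3I(\infty)\simeq2.0$. This pulse contracts only slightly, with $g\ge0.93$ and $|g'|<3/4$ during the contraction, so $I_-<0.01$. At $\bar\eta=1/4\pi$ the RTA therefore has $\chi\lesssim1.17$, below the holographic value 1.20. At the same viscosity and for the same pulse, the two theories lie on opposite sides of the Navier–Stokes result, up to the negligible $I_-$ term.

## 6 Conclusions

We have replaced the empirical entropy and isotropization laws of [5] by an exact sum rule and by two-sided bounds. With a single relaxation time, both laws hold with explicit constants, from $\eta/s=1/4\pi$ to arbitrarily large viscosity. With LPM-suppressed rates, the exponents $1/3$ and $4/3$ are replaced by $2/5$ and $8/5$. Those values follow from the parametric reasoning of [1,2]. What is new here is their proof in kinetic models that include the viscous stage, with entropy bounds that need no separation of scales.

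The analysis has limits. For the full Yang–Mills collision term we have the sum rule, but no independent bound on $\bar\eta_*/\bar\eta$. The cascade of section 4 omits elastic broadening and Bose enhancement, and our upper bounds assume that the rate is set by the total energy density. We have used the holographic data only for comparison, and have not addressed the interpolation of $\eta/s$ in $\lambda$.

Since $\bar\eta_{\rm eff}$ is a single moment of the collision term, it can be read off from existing simulations. Equation (3.1) would then show at which stage a gauge theory departs from the $(\eta/s)^{1/3}$ law used to relate initial energy to final multiplicity.

## References

[1] R. Baier, A. H. Mueller, D. Schiff and D. T. Son, Phys. Lett. B 502 (2001) 51; Phys. Lett. B 539 (2002) 46.

[2] A. Kurkela and G. D. Moore, JHEP 12 (2011) 044; JHEP 11 (2011) 120.

[3] P. Arnold, G. D. Moore and L. G. Yaffe, JHEP 01 (2003) 030.

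[4] P. M. Chesler and L. G. Yaffe, arXiv:0906.4426.

[5] L. Keegan, A. Kurkela, P. Romatschke, W. van der Schee and Y. Zhu, JHEP 04 (2016) 031, arXiv:1512.05347.

[6] M. P. Heller and M. Spaliński, Phys. Rev. Lett. 115 (2015) 072501; M. P. Heller, A. Kurkela, M. Spaliński and V. Svensson, Phys. Rev. D 97 (2018) 091503.

[7] G. Giacalone, A. Mazeliauskas and S. Schlichting, arXiv:1908.02866.

[8] A. Kurkela, A. Mazeliauskas, J.-F. Paquet, S. Schlichting and D. Teaney, Phys. Rev. C 99 (2019) 034910.

[9] K. Boguslavski, A. Kurkela, T. Lappi, F. Lindenbauer and J. Peuron, arXiv:2312.11252.

[10] A. Mazeliauskas, T. Mitra, S. Schlichting, S. Schneider, L. N. Onwuka and M. Vrdoljak, arXiv:2610.40877.

[11] J.-P. Blaizot and L. Yan, Phys. Lett. B 780 (2018) 283.

[12] H. Heiselberg and X.-N. Wang, arXiv:hep-ph/9504244.

[13] G. Baym, Phys. Lett. B 138 (1984) 18; W. Florkowski, R. Ryblewski and M. Strickland, Phys. Rev. C 88 (2013) 024903.

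[14] P. Romatschke and M. Strickland, Phys. Rev. D 68 (2003) 036004.

[15] K. Dusling, G. D. Moore and D. Teaney, Phys. Rev. C 81 (2010) 034907.

[16] D. Teaney and L. Yan, Phys. Rev. C 89 (2014) 014901; D. Dash, S. Bhadury, S. Jaiswal and A. Jaiswal, Phys. Lett. B 831 (2022) 137202.

[17] J.-P. Blaizot, E. Iancu and Y. Mehtar-Tani, Phys. Rev. Lett. 111 (2013) 052001.

[18] J. Bertoin, *Random Fragmentation and Coagulation Processes*, Cambridge University Press (2006).
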